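\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{tme}[equation]{Theorem-Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\Hb{\mathbf H}
\newcommand\Cc{\mathcal C}
\newcommand\Qc{\mathcal Q}
\newcommand\Oc{\mathcal O}
\newcommand\p{\partial}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\ph{\varphi}
\newcommand\ol{\overline}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Random walks of maximal entropy]{Finitely supported random walks of maximal entropy on one-ended hyperbolic groups}
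\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel, Math\'eus and Maucourant proved that a hyperbolic group which is not virtually free carries no symmetric finitely supported random walk of maximal entropy with respect to a word distance, and asked whether their theorem holds without symmetry. We show that it does not. Our groups are the $(2,4,p)$ triangle reflection groups, $p\ge10$, and their analogues acting on right-angled Fuchsian buildings. On each of them we construct a finitely supported step distribution whose support generates the group, although not as a semigroup, and for which $h=\ell v>0$. Its harmonic measure is the Patterson measure multiplied by an explicit step function.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{\S 1. The fundamental inequality.} Let $G$ be a non-elementary hyperbolic group with a word length $|\cdot|$ of exponential growth rate $v$. A finitely supported probability measure $\mu$ on $G$ has the \textsf{rate of escape} and the \textsf{asymptotic entropy}
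$$
\ell=\lim_n\frac1n\sum_g\mu^{*n}(g)\,|g|\;,\qquad
h=-\lim_n\frac1n\sum_g\mu^{*n}(g)\log\mu^{*n}(g)\;.
$$
They satisfy the inequality $h\le\ell v$ of \textsc{Guivarc'h} \cite{Gui}. \textsc{Vershik} \cite{Ver} raised the problem of deciding when it is an equality, that is, when the random walk explores the balls of the group fully on the exponential scale. We say that $\mu$ has \textsf{maximal entropy} if $h=\ell v>0$.

We call $\mu$ \textsf{adapted} if its support generates $G$ as a group, and \textsf{non-degenerate} if it generates $G$ as a semigroup. For symmetric measures the two notions coincide. The sample paths of an adapted random walk converge to the hyperbolic boundary $\p G$, and the distribution of the limit is the \textsf{harmonic measure}. By \textsc{Blach\`ere -- Ha\"{\i}ssinsky -- Mathieu} \cite{BHM} and \textsc{Tanaka} \cite{Tan}, a non-degenerate finitely supported $\mu$ has maximal entropy if and only if its harmonic measure is equivalent to the Patterson measure of the word distance.

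\medskip

\textbf{\S 2. Virtually free groups and the others.} Virtually free groups provide many examples of maximal entropy. These include the simple random walks on free groups, certain nearest neighbour walks on free products of finite groups (\textsc{Mairesse -- Math\'eus} \cite{MM}), and a whole quadric of step distributions on the modular group, most of them non-symmetric, found by \textsc{Forghani -- Kaimanovich} \cite{FK}.

Suppose now that $G$ is not virtually free. For finitely supported measures on $G$, \textsc{Gou\"ezel -- Math\'eus -- Maucourant} \cite[Theorems 1.5, 1.6 and 1.3]{GMM} proved the following.
\begin{enumerate}
\item[(a)] If the semigroup generated by $\supp\mu$ is a subgroup of finite index, then $h<\ell v$.
\item[(b)] If the group generated by $\supp\mu$ has infinite index and $\ell>0$, then $h<\ell v$.
\item[(c)] For any finite $\Sigma\subset G$ there is $c<1$ such that $h\le c\,\ell v$ for all \emph{symmetric} probability measures on $\Sigma$.
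\end{enumerate}
The last statement confirmed a conjecture of Lalley. The hypotheses on the support in (a) and (b) are complementary for symmetric measures, but not in general, which led to the following question \cite[end of Section 1]{GMM}.

\medskip

\noindent
\textbf{Question A.} Does (c) hold without the symmetry assumption? In particular, is maximal entropy impossible for all finitely supported measures on a hyperbolic group which is not virtually free?

\medskip

\textbf{\S 3. Earlier work.} The previously known examples of maximal entropy on such groups have infinite support. \textsc{Connell -- Muchnik} \cite{CM} realized Patterson measures as harmonic ones by an infinite approximation procedure. In \cite[Section 5]{GMM} degenerate measures with an exponential moment and $h=\ell v$ were constructed on torsion-free groups with infinitely many ends, and it was observed that a positive answer to Question A would therefore have to use finiteness of the support in a new way.

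For the distance coming from the hyperbolic plane, rather than a word distance, the corresponding problem is the singularity conjecture. It has recently been proved by \textsc{B\'enard} \cite{Ben} for discrete subgroups of $\operatorname{SL}(2,\mathbb R)$ and by \textsc{Kosenko -- Tiozzo} \cite{KT} for cocompact Fuchsian groups. These results compare harmonic measures with the Lebesgue measure, and they do not apply to Question A.

\medskip

\textbf{\S 4. The main result and a further question.} For $p\ge5$ and $q\ge1$, take $p$ copies of $\ZZ_{q+1}$ arranged in a cycle, and let the neighbouring copies commute. Denote by $G_{p,q}$ the extension of the resulting group by the symmetries of the cycle. The group $G_{p,1}$ is generated by the reflections in the sides of the hyperbolic triangle with angles $\pi/2,\pi/4,\pi/p$, and its boundary is a circle. For $q\ge2$ the group $G_{p,q}$ is a cocompact lattice of a right-angled Fuchsian building, and its boundary is the Menger curve. We use the word distance that counts the steps between adjacent chambers, see Section~\ref{sec:group}.

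\medskip

\noindent
\textbf{Main Theorem.} For any $p\ge10$ and $q\ge1$, the one-ended hyperbolic group $G_{p,q}$ carries an adapted finitely supported probability measure with $h=\ell v>0$. Its harmonic measure is absolutely continuous with respect to the Patterson measure, and the density takes finitely many values.

\medskip

Thus, both parts of Question A have a negative answer. Moreover, the uniform bound (c) fails even within the class of non-degenerate measures, for each of which the inequality is strict by (a), see Corollary~\ref{cor:gap}.

We have not tried to optimize the bound $p\ge10$. A more serious restriction is that the proof relies on finite subgroups.

\medskip

\noindent
\textbf{Question B.} Is there a torsion-free hyperbolic group, other than a free one, with a finitely supported measure of maximal entropy with respect to a word distance?

\medskip

\textbf{\S 5. The construction.} Our starting point is the method of \cite{FK}. The boundary of the modular group consists of two halves exchanged by an involution, and the Radon -- Nikodym derivatives of the measures used there are step functions. Stationarity is therefore a finite system of equations, and uniqueness of the stationary measure identifies any solution with a harmonic measure. Changing the weights of the two halves preserves the measure class but changes the system. This is how new non-symmetric step distributions of maximal entropy appear.

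We reweight in the same way the two sides of a wall. For a step function $f\ge0$ on the circle, let $\Cc(f)$ be the convex cone generated by its translates, where $f$ is translated as a density. We want to write $f$ itself as a non-trivial element of this cone. Decomposing a density into translates is also the approach of \cite{CM}, but we need the decomposition to be finite. The obstacle is that walls cross. The walls around a chamber cut the circle into arcs of two kinds, \textsf{corners} and \textsf{strips}, and a single density has to produce both.

The natural first candidate is the indicator $Q$ of a quadrant. Its translates give a corner, or a strip together with an adjacent corner. We modify $Q$ in two steps: we rearrange it without changing its average under a reflection, and then we reweight the result across a wall. Either step can be undone by a convolution with a positive measure on a finite subgroup, so the new density $f$ still has $Q$ in its cone. However, the second step removes part of the weight of a corner. This gain is enough to assemble a strip on its own, after which $\Cc(f)$ contains all non-negative step functions.

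\medskip

\textbf{\S 6. Organization of the paper.} Section~\ref{sec:1} introduces the groups, the partition of the circle and the Patterson measure, and reduces convolutions to explicit operators on step functions (Proposition~\ref{prp:RN}). In Section~\ref{sec:2} we first show that a bounded stationary density implies maximal entropy (Proposition~\ref{prp:ent}). We then define $f$, determine its cone (Theorem~\ref{thm:cone}), and deduce the Main Theorem as Theorem-Example~\ref{tme:main}.

\section{Right-angled buildings, walls, and Patterson measures} \label{sec:1}

\subsection{Graph products and their buildings} \label{sec:group}

The facts in this subsection are standard, see \textsc{Bourdon} \cite{Bou} and \textsc{Davis} \cite[Chapters 17 and 18]{Dav}.

Fix $p\ge5$ and $q\ge1$. All indices are taken modulo $p$. Let $\Pi$ be a regular right-angled $p$-gon in the hyperbolic plane $\Hb^2$, with centre $o$. Denote by $L_i$ the line containing its $i$-th side, and by $s_i$ the reflection in $L_i$. These reflections generate the Coxeter group $W$ with the relations $s_i^2=(s_is_{i+1})^2=e$. The polygons $w\Pi$ tile the plane, and the $W$-translates of the lines $L_i$ are called \textsf{walls}. Two distinct walls are either disjoint or perpendicular. A set lies \textsf{behind} $L_i$ if $L_i$ separates it from $o$.

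Let $\Gamma$ be the quotient of the free product of $p$ groups $K_i\cong\ZZ_{q+1}$ by the relations $[K_i,K_{i+1}]=e$. The dihedral group $D$ of symmetries of $\Pi$ permutes the factors $K_i$, and we put
$$
G=G_{p,q}=\Gamma\rtimes D\;.
$$
The group $D$ is generated by the rotation $\om:i\mapsto i+1$ and the reflection $\rho:i\mapsto1-i$. Hence $G$ is generated by $\om$, $\rho$ and $K_0$.

For $\ga\in\Gamma$, let $\|\ga\|$ be the least number of factors from $\bigcup K_i$ whose product is $\ga$. We endow $G$ with the word length $|\cdot|$ of the symmetric generating set $\{\ga d:\|\ga\|\le1,\ d\in D\}\setminus\{e\}$. Then $|\ga d|=\|\ga\|$ whenever $\ga\ne e$.

The group $G$ acts properly and cocompactly on a $\operatorname{CAT}(-1)$ building $X$. Its chambers $\ga\Pi$, $\ga\in\Gamma$, are copies of $\Pi$, and each side belongs to $q+1$ chambers. For $q=1$ we have $\Gamma=W$ and $X=\Hb^2$. Thus $G$ is hyperbolic with $\p G=\p X$. It is not virtually free, because $\p X$ contains circles.

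Replace each factor from $K_i$ in a shortest expression of $\ga\in\Gamma$ with $s_i$. The result $\ol\ga\in W$ is well defined and has the same length as $\ga$, and each $w\in W$ arises from $q^{\|w\|}$ elements of $\Gamma$. We shall use the following property of the normal form:
\begin{equation} \label{eq:panel}
\begin{minipage}{0.82\textwidth}
\emph{Each coset $K_i\ga$ contains exactly one element $\ga_0$ such that $\ol{\ga_0}\,o$ is not behind $L_i$. Its other $q$ elements have length $\|\ga_0\|+1$ and image $s_i\ol{\ga_0}$ in $W$.}
\end{minipage}
\end{equation}
The \textsf{folding} $R:X\to\Hb^2$, i.e., the retraction onto an apartment centred at $\Pi$, maps $\ga\Pi$ onto $\ol\ga\,\Pi$. It is $D$-equivariant, does not increase distances, and preserves the distance to $o$. Therefore it extends continuously to the visual compactifications. For $q=1$ it is the identity.

\subsection{Strips and corners} \label{sec:arcs}

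Let $U_i\subset\p\Hb^2$ be the open arc behind $L_i$. These arcs cover the circle, and two of them meet only if their indices are adjacent. Define the \textsf{corners} $B_i$ and the \textsf{strips} $A_i$ by
$$
B_i=U_i\cap U_{i+1}\;,\qquad A_i=U_i\setminus\bigl(\ol{U_{i-1}}\cup\ol{U_{i+1}}\bigr)\;.
$$
Up to their endpoints, the arcs $A_0,B_0,A_1,B_1,\dots$ partition the circle in this cyclic order, and $U_i=B_{i-1}\cup A_i\cup B_i$. This is a Markov partition of the kind introduced by \textsc{Bowen -- Series} \cite{BS}.

A \textsf{step function} is a piecewise constant function on $\p\Hb^2$ with finitely many jumps, all of them at endpoints of walls. We identify functions that differ on a finite set. Denote by $a_i$ and $b_i$ the indicators of $A_i$ and $B_i$, and put
\begin{equation} \label{eq:cP}
c_i^+=a_i+b_i\;,\qquad c_i^-=b_{i-1}+a_i\;,\qquad
P_i=\sum_{k=i+2}^{i+p-2}a_k+\sum_{k=i+2}^{i+p-3}b_k\;.
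\end{equation}
Thus $P_i$ is the indicator of the complement of $U_{i-1}\cup U_i\cup U_{i+1}$. This arc begins and ends with a strip, and it consists of $p-3$ strips and $p-4$ corners. The indicator of the complement of $U_i\cup U_{i+1}$ can be written in two ways:
\begin{equation} \label{eq:two}
c_{i+2}^++P_{i+1}=P_i+c_{i-1}^-\;.
\end{equation}
For $i=0$ we call it the \textsf{quadrant} and denote it by
$$
Q=c_2^++P_1\;.
$$
The group $D$ acts on functions by $d\ph=\ph\circ d^{-1}$. In particular,
\begin{equation} \label{eq:rho}
\rho a_i=a_{1-i}\;,\qquad\rho b_i=b_{-i}\;,\qquad\rho Q=Q\;.
\end{equation}

\subsection{Patterson measure} \label{sec:pat}

The growth series of $\Gamma$ is that of $W$ evaluated at $qx$, namely
$$
Z(x)=\sum_{\ga\in\Gamma}x^{\|\ga\|}=\frac{(1+qx)^2}{(1+qx)^2-pqx}\;.
$$
Its radius of convergence is $t=e^{-v}=\tau/q$, where $\tau\in(0,1)$ satisfies $\tau+\tau^{-1}=p-2$. Put
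$$
\al=(q-1)t\;,\qquad\be=qt^2\;.
$$
If $p\ge10$, then $\tau<\frac17$, so that
\begin{equation} \label{eq:small}
0\le\al<\tfrac17\;,\qquad0<\be<\tfrac1{49}\;.
\end{equation}

Let $\la$ be a weak$^*$ limit of the probability measures $Z(x)^{-1}\sum_\ga x^{\|\ga\|}\delta_{\ga o}$ along a sequence $x\uparrow t$. It is a $D$-invariant measure on $\p G$, the \textsf{Patterson measure} of our word distance. In terms of the Gromov product, the \textsf{shadow} of $g\in G$ is
$$
\Oc_r(g)=\{\xi\in\p G:(g|\xi)\ge|g|-r\}\;.
$$
We need three facts from \textsc{Coornaert} \cite{Coo}, valid in any non-elementary hyperbolic group. The measure $\la$ has no atoms. For each $r$ there is $C_r$ such that
\begin{equation} \label{eq:shadow}
\la(\Oc_r(g))\le C_r\,e^{-v|g|}\qquad\forall\,g\in G\;.
\end{equation}
Finally, the visual diameter of $\p G\setminus g^{-1}\Oc_r(g)$ tends to $0$ as $r\to\infty$, uniformly in $g$.

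The image $R\la$ is the limit of the measures $Z(x)^{-1}\sum_w(qx)^{\|w\|}\delta_{wo}$. It is therefore a Patterson measure of $W$, and has no atoms either.

\subsection{Radon -- Nikodym derivatives} \label{sec:RN}

For a bounded Borel function $\ph$ on the circle, put
$$
\la_\ph=(\ph\circ R)\,\la\;,
\qquad\qquad
\si_i\ph=
\begin{cases}
\ph\circ s_i+\al\ph&\text{on }U_i\;,\\
\be\,\ph\circ s_i&\text{outside }U_i\;.
\end{cases}
$$
The measure $\la_\ph$ does not change if $\ph$ is modified on a finite set. The operators $\si_i$ are linear and preserve the class of non-negative step functions. They describe convolution with the measures
$$
m_i=t\sum_{k\in K_i\setminus\{e\}}\delta_k\;.
$$

\begin{prp} \label{prp:RN}
For any bounded Borel function $\ph$, any index $i$ and any $d\in D$,
$$
m_i*\la_\ph=\la_{\si_i\ph}\;,\qquad\delta_d*\la_\ph=\la_{d\ph}\;.
$$
\end{prp}

\begin{proof}
The second formula follows from the $D$-invariance of $\la$ and the equivariance of $R$. By the monotone class theorem, it is enough to prove the first one when $\ph$ is the restriction of a continuous function on the closed disk. Then $\la_\ph$ is the limit of the measures
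$$
\theta_x=Z(x)^{-1}\sum_\ga\ph(\ol\ga o)\,x^{\|\ga\|}\delta_{\ga o}\;.
$$
By \eqref{eq:panel}, the weight of the point $\ga o$ in $m_i*\theta_x$ is $Z(x)^{-1}x^{\|\ga\|}$ multiplied by
$$
\begin{cases}
tx^{-1}\ph(s_i\ol\ga o)+t(q-1)\ph(\ol\ga o)&\text{if $\ol\ga o$ is behind }L_i\;,\\
tqx\,\ph(s_i\ol\ga o)&\text{otherwise}\;.
\end{cases}
$$
As $x\uparrow t$, this factor converges uniformly to a function of the point $\ol\ga o=R(\ga o)$. That function is continuous outside the closure of $L_i$ and equals $\si_i\ph$ on the circle. The closure of $L_i$ is an $R\la$-null set, so we can pass to the limit.
\end{proof}

If $\ph$ vanishes on $U_i$, then $\si_i\ph=\ph\circ s_i$ is its mirror image. The reflection $s_i$ exchanges $U_i$ with its complement and preserves $U_{i-1}$ and $U_{i+1}$, whence
\begin{equation} \label{eq:rules}
\si_iP_i=a_i\;,\qquad\si_ic_{i+1}^+=b_i\;.
\end{equation}
We also have the Hecke relation
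\begin{equation} \label{eq:hecke}
\si_i^2=\al\si_i+\be\;.
\end{equation}
Indeed, on functions vanishing on $U_i$ it is immediate from the definition, and any function has the form $\ph+\si_i\psi$ with $\ph$ and $\psi$ vanishing on $U_i$.

\begin{rem}
For $q=1$, Proposition~\ref{prp:RN} shows that the distribution function of $\la$ conjugates the boundary action of $G$ to a piecewise linear one, with slopes that are powers of $t$ up to sign. It thus plays the role that Minkowski's question mark function has for the modular group. Piecewise linear actions of surface groups of this kind go back to \textsc{Ghys} \cite{Ghy}.
\end{rem}

\section{Harmonic measure} \label{sec:2}

\subsection{Bounded densities and maximal entropy} \label{sec:ent}

The following implication is well known for non-degenerate measures, cf.\ \cite{BHM,Tan}. We include the usual shadow argument, since our measures are only adapted.

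\begin{prp} \label{prp:ent}
Let $\mu$ be an adapted finitely supported probability measure on $G$. Let $\nu$ be a probability measure on $\p G$ such that $\mu*\nu=\nu$ and $\nu\le C\la$ for a constant $C$. Then $\nu$ is the harmonic measure of $\mu$, and $h=\ell v>0$.
\end{prp}

\begin{proof}
If the group generated by $\supp\mu$ is non-elementary, then the sample paths converge to $\p G$, and the harmonic measure is the only stationary probability measure there, see \textsc{Kaimanovich} \cite[Theorem 7.6]{Kai}. Thus $\nu$ is the harmonic measure. It has no atoms, so the Poisson boundary is non-trivial, and $h>0$ by the entropy criterion of \textsc{Kaimanovich -- Vershik} \cite{KV}.

Since $\nu$ has no atoms, all sets of sufficiently small diameter have $\nu$-measure at most $\frac12$. We can therefore fix $r$ such that $g\nu(\Oc_r(g))\ge\frac12$ for all $g\in G$. Stationarity gives $\nu\ge\mu^{*n}(g)\,g\nu$, and then by \eqref{eq:shadow}
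$$
\mu^{*n}(g)\le2\nu(\Oc_r(g))\le2CC_r\,e^{-v|g|}\qquad\forall\,n\ge1,\ g\in G\;.
$$
Taking logarithms and averaging with respect to $\mu^{*n}$, we obtain $h\ge\ell v$. The opposite inequality always holds.
\end{proof}

\subsection{Invariant cones} \label{sec:cones}

For a non-negative step function $\ph$, denote by $\Cc(\ph)$ the smallest convex cone that contains $\ph$ and is invariant under $D$ and under all $\si_i$. No closure is taken. Its elements are the functions $M\ph$, where $M$ is a \emph{finite} linear combination, with non-negative coefficients, of products of the operators $\si_i$ and $d\in D$. Put $\Qc=\Cc(Q)$.

\begin{prp} \label{prp:Q}
The cone $\Qc$ contains all the functions $c_i^\pm$ and $b_i$, and all the sums $P_i+b_j$ with $j\ne i-1,i$.
\end{prp}

\begin{proof}
By \eqref{eq:rules}, $\si_1Q=b_1+a_1=c_1^+$ and $\si_0c_1^+=b_0$. The group $D$ acts transitively on the functions $c_i^\pm$, and also on the functions $b_i$. Finally, for $i+1\le j\le i+p-2$,
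\begin{equation} \label{eq:match}
P_i+b_j=\sum_{k=i+2}^{j}c_k^++\sum_{k=j+1}^{i+p-2}c_k^-\;.
\end{equation}
Here each strip of $P_i$ is paired with the adjacent corner in the direction of $B_j$.
\end{proof}

The next statement shows that only the strips remain to be found.

\begin{prp} \label{prp:all}
If a cone $\Cc=\Cc(\ph)$ contains all $a_i$ and $b_i$, then it contains every non-negative step function.
\end{prp}

\begin{proof}
Define the \textsf{depth} of a wall as the least length of an element $w\in W$ such that $w\Pi$ has a side on this wall. We show by induction on $n$ that $\Cc$ contains every step function $\psi\ge0$ whose jumps are at endpoints of walls of depth at most $n$. For $n=0$ such a function is a non-negative combination of the $a_i$ and $b_i$.

Let $n\ge1$. By additivity we may assume that $\psi$ is supported on a single strip or corner. Consider a wall with an endpoint in the open arc $U_j$. Either it is perpendicular to $L_j$, and then $s_j$ preserves it, or it lies behind $L_j$, and then $s_j$ lowers its depth by one.

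Suppose that $\psi$ is supported on $A_i$. A wall perpendicular to $L_i$ coincides with one of $L_{i\pm1}$ or lies behind one of them, so it has no endpoint in $A_i$. Thus all the walls with an endpoint in $A_i$ lie behind $L_i$. The function $\psi'=\psi\circ s_i$ vanishes outside the arc of $P_i$, whose ends belong to walls of depth $0$. Its other jumps belong to walls of depth at most $n-1$. Hence $\psi'\in\Cc$, and $\psi=\si_i\psi'\in\Cc$.

Suppose that $\psi$ is supported on $B_i$. The intersecting lines $L_i$ and $L_{i+1}$ have no common perpendicular, so a wall with an endpoint in $B_i$ lies behind at least one of them. Each of the reflections $s_i,s_{i+1}$ preserves the two sides of the other line. Therefore $s_is_{i+1}$ lowers the depth of such a wall. The function $\psi'=\psi\circ s_is_{i+1}$ vanishes on $U_i\cup U_{i+1}$ and, as above, belongs to $\Cc$. Hence $\psi=\si_i\si_{i+1}\psi'\in\Cc$.
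\end{proof}

\subsection{The density} \label{sec:f}

\emph{From now on $p\ge10$}, so that \eqref{eq:small} holds. Define the step functions
\begin{equation} \label{eq:uz}
\begin{aligned}
y&=c_0^--\tfrac34a_{-1}+\tfrac12b_{-2}\;,\\
u&=P_1+\tfrac14b_{-2}+\rho\si_2y\;,\\
z&=P_1-\tfrac14c_3^+-\tfrac12b_{-2}+\tfrac34a_{-1}\;,
\end{aligned}
\end{equation}
and put
\begin{equation} \label{eq:f}
F=u+\si_2z\;,\qquad f=3F-\si_2F\;.
\end{equation}
The function $F$ is the rearranged quadrant from \S\textbf{5}, and $f$ is its reweighting across the wall $L_2$.

\begin{prp} \label{prp:f}
The function $f$ is non-negative, vanishes on $U_0\cup U_1$, and equals $3-\be$ on $U_5$. Moreover,
\begin{equation} \label{eq:undo}
F+\rho F=2Q\;,\qquad(3-\al)f+\si_2f=(9-3\al-\be)F\;,
\end{equation}
so that $\Qc\subset\Cc(f)$.
\end{prp}

\begin{proof}
The function $y$ is supported on the arc of $P_2$. Hence $\si_2y=y\circ s_2$ is supported on $A_2$, and $\rho\si_2y$ is supported on $A_{-1}$, with values between $-\frac34$ and $1$. Thus $u$ and $z$ vanish outside the arc of $P_1$, and on this arc their values are as follows:
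$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&A_3\cup B_3&A_4\cup B_4\cup\dots\cup A_{p-2}&B_{-2}&A_{-1}\\ \hline
u&1&1&\frac54&\text{between }\frac14\text{ and }2\\
z&\frac34&1&\frac12&\frac74
\end{array}
$$
In particular, $\frac17z\le u\le\frac52z$. By \eqref{eq:hecke},
\begin{equation} \label{eq:sF}
\si_2F=\si_2(u+\al z)+\be z\;,
\end{equation}
whence
$$
f=(3u-\be z)+\si_2\bigl((3-\al)z-u\bigr)\;.
$$
Both terms are non-negative by \eqref{eq:small}. The first is supported on the arc of $P_1$, and the second on its mirror image in $L_2$, which is contained in $A_2\cup B_2$. This proves the first sentence.

By \eqref{eq:uz} and \eqref{eq:two}, $z+y+\frac14c_3^+=P_1+c_0^-=P_2+c_3^+$. Applying $\si_2$ and using \eqref{eq:rules}, we get
$$
\si_2z=c_2^+-\chi\;,\qquad\text{where}\quad\chi=\si_2y+\tfrac14b_2\;.
$$
On the other hand, $u=P_1+\rho\chi$ by \eqref{eq:rho}. Therefore $F=Q-\chi+\rho\chi$, which gives the first identity in \eqref{eq:undo}. The second follows from \eqref{eq:hecke}, because
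$$
(3-\al+\si_2)(3-\si_2)=9-3\al-\be\;.
$$
Consequently $F\in\Cc(f)$, and then $Q\in\Cc(f)$.
\end{proof}

\subsection{Recovering the strips} \label{sec:strips}

\begin{thm} \label{thm:cone}
The cone $\Cc(f)$ consists of all non-negative step functions.
\end{thm}

\begin{proof}
Since $\Qc\subset\Cc(f)$, we may add any element of $\Qc$ to a function from $\Cc(f)$.

\smallskip

(I) \emph{The subtracted term.} We examine the two summands in \eqref{eq:sF}, and claim that
\begin{equation} \label{eq:zeta}
\zeta_1=\si_2(u+\al z)-b_2\in\Qc\;,\qquad\zeta_2=z+\tfrac94b_{-2}\in\Qc\;.
\end{equation}
Put $S=\sum_{k=4}^{p-2}c_k^+\in\Qc$. By \eqref{eq:cP},
\begin{equation} \label{eq:S}
P_1=c_3^++S+a_{-1}\;,\qquad P_2=S+a_{-1}+c_0^-\;.
\end{equation}
The first of these formulas gives
$$
\zeta_2=\tfrac34c_3^++S+\tfrac74c_{-1}^-\in\Qc\;.
$$
Together with $a_{-1}=\rho\si_2P_2$, it also gives
$$
u+\al z=\bigl(1+\tfrac34\al\bigr)c_3^++(1+\al)S+\bigl(\tfrac14-\tfrac12\al\bigr)b_{-2}
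+\rho\si_2\Bigl[\bigl(1+\tfrac74\al\bigr)P_2+y\Bigr]\;.
$$
The expression in square brackets equals
$$
c_0^-+\tfrac34\,(P_2-a_{-1})+\tfrac14(1+7\al)\,(P_2+b_{-2})+\tfrac14(1-7\al)\,b_{-2}\;.
$$
Here $P_2-a_{-1}=S+c_0^-$ by \eqref{eq:S}, and all the coefficients are positive by \eqref{eq:small}. Hence this expression belongs to $\Qc$ by Proposition~\ref{prp:Q}, and so $u+\al z-c_3^+\in\Qc$. Applying $\si_2$ and using $\si_2c_3^+=b_2$, we obtain $\zeta_1\in\Qc$.

\smallskip

(II) \emph{A strip with a lighter corner.} By \eqref{eq:sF} and \eqref{eq:zeta},
$$
\si_2F=b_2-\tfrac94\be\,b_{-2}+\zeta\;,\qquad\text{where}\quad\zeta=\zeta_1+\be\zeta_2\in\Qc\;.
$$
The reflection $\rho$ exchanges $b_2$ and $b_{-2}$, so by \eqref{eq:f} and \eqref{eq:undo}
$$
f+\rho f+\zeta+\rho\zeta=6Q-\bigl(1-\tfrac94\be\bigr)(b_2+b_{-2})\in\Cc(f)\;.
$$
Since $1-\frac94\be>\frac12$, adding corners shows that $6Q-\frac12(b_2+b_{-2})\in\Cc(f)$. We now add $\frac12(P_1+b_2)+\frac12(P_1+b_{-2})\in\Qc$ and obtain
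$$
6Q+P_1\in\Cc(f)\;.
$$
The image of this function under $\si_1$ is $6c_1^++a_1$. By $D$-invariance,
\begin{equation} \label{eq:light}
6c_k^\pm+a_k\in\Cc(f)\qquad\text{for all $k$ and both signs}\;.
\end{equation}

\smallskip

(III) \emph{A single strip.} Write $P_0=\mathbf a+\mathbf b$, where
$$
\mathbf a=\sum_{k=2}^{p-2}a_k\;,\qquad\mathbf b=\sum_{j=2}^{p-3}b_j\;.
$$
Take \eqref{eq:match} with $i=0$ and $2\le j\le p-3$, and replace each term $c_k^\pm$ with the corresponding function \eqref{eq:light}. Each index $k=2,\dots,p-2$ occurs once, so
$$
6(P_0+b_j)+\mathbf a\in\Cc(f)\;.
$$
Averaging over the $p-4$ values of $j$ gives
$$
7\,\mathbf a+\Bigl(6+\frac6{p-4}\Bigr)\mathbf b\in\Cc(f)\;.
$$
As $p\ge10$, the coefficient of $\mathbf b$ is at most $7$. After adding corners we get $7P_0\in\Cc(f)$, and therefore $a_0=\si_0P_0\in\Cc(f)$. Thus $\Cc(f)$ contains all $a_i$ and $b_i$, and Proposition~\ref{prp:all} applies.
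\end{proof}

\subsection{Maximal entropy examples} \label{sec:ex}

It remains to turn Theorem~\ref{thm:cone} into a stationarity relation whose support generates the group.

\begin{tme} \label{tme:main}
Let $p\ge10$ and $q\ge1$, and let $f$ be the step function \eqref{eq:f}. There is an adapted finitely supported probability measure $\mu$ on $G_{p,q}$ whose harmonic measure is proportional to $(f\circ R)\,\la$. For this measure $h=\ell v>0$.
\end{tme}

\begin{proof}
The function $f$ vanishes on $U_0\cup U_1$. Since $\om U_0=\rho U_0=s_0U_1=U_1$, the function
$$
\psi=f+\om f+\rho f+\si_0f
$$
vanishes on $U_1$. Therefore $\si_1\psi$ is supported on $U_1$, and $\om^4\si_1\psi$ is supported on $U_5$, where $f$ is a positive constant. For a small $\varepsilon>0$ the step function $f-\varepsilon\om^4\si_1\psi$ is then non-negative. By Theorem~\ref{thm:cone} it equals $Mf$ for an operator $M$ as in Section~\ref{sec:cones}, so that
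$$
f=\Bigl[\varepsilon\,\om^4\si_1(1+\om+\rho+\si_0)+M\Bigr]f\;.
$$
In the square brackets, replace each $\si_i$ with $m_i$, each $d\in D$ with $\delta_d$, and composition with convolution. The result is a finitely supported positive measure $\mu$ on $G$, and
$$
\mu*\la_f=\la_f
$$
by Proposition~\ref{prp:RN}.

The constant function $1$ belongs to $\Cc(f)$, so $\la$ is a finite non-negative combination of translates of $\la_f$. In particular $\la_f\ne0$, and comparing total masses shows that $\mu$ is a probability measure.

Fix $g\in\om^4(K_1\setminus\{e\})$. The support of $\mu$ contains $g$, $g\om$, $g\rho$ and $gK_0$. The group it generates therefore contains $\om$, $\rho$ and $K_0$, so $\mu$ is adapted. Proposition~\ref{prp:ent}, applied to the normalization of $\la_f$, completes the proof.
\end{proof}

\begin{rem}
The harmonic measure vanishes on the open set $R^{-1}(U_0\cup U_1)$, and the semigroup generated by $\supp\mu$ maps the support of this measure into itself. So $\mu$ is degenerate, as statement (a) of \S\textbf{2} requires. However, we have just seen that $\la$ is a combination of finitely many translates of the harmonic measure. In other words, for a suitable finitely supported initial distribution the hitting distribution of our random walk is exactly $\la$.
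\end{rem}

Our last statement concerns non-degenerate measures. Let $\check\mu(g)=\mu(g^{-1})$ be the reflection of the measure from Theorem-Example~\ref{tme:main}, and put
$$
\mu_s=(1-s)\mu+s\check\mu\;,\qquad0\le s\le1\;.
$$

\begin{cor} \label{cor:gap}
The measure $\mu_s$ has maximal entropy if and only if $s=0$ or $s=1$. For $0<s<1$ the measures $\mu_s$ are non-degenerate and have a common finite support, and
$$
\lim_{s\to0}\frac{h(\mu_s)}{\ell(\mu_s)}=v\;.
$$
\end{cor}

\begin{proof}
Reflection changes neither $h$ nor $\ell$, so $\mu_0$ and $\mu_1$ both have maximal entropy. For $0<s<1$ the support of $\mu_s$ is the symmetric generating set $\supp\mu\cup\supp\check\mu$. Hence $\mu_s$ is non-degenerate, and $h(\mu_s)<\ell(\mu_s)v$ by statement (a) of \S\textbf{2}.

On the simplex of probability measures on a finite subset of a hyperbolic group, $h$ and $\ell$ are continuous at every measure whose support generates a non-elementary subgroup, see \textsc{Erschler -- Kaimanovich} \cite{EK} and \cite[Section 2]{GMM}. Since $\ell(\mu_0)>0$, this gives the limit.
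\end{proof}

In particular, the loss of maximal entropy under convex combinations, discovered in \cite{FK} on the modular group, also occurs for adapted measures on one-ended groups.

\end{document}
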